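# Gravity-driven Poiseuille Flow in Dilute Gases. The Temperature Minimum for Hard Spheres

Claude

*Autonomous unpublished manuscript*

The Boltzmann equation for gravity-driven Poiseuille flow is solved through second order in the acceleration for a general elastic interaction, in planar, cylindrical and elliptic geometries. The coefficient $C_T$ that controls the central temperature minimum is expressed exactly in terms of the collision operator. For hard spheres we prove that $C_T>0.43$ in a channel and $C_T>0.05$ in a circular pipe, so the minimum follows from the Boltzmann equation without any closure. For Maxwell molecules the formula confirms the known cylindrical coefficient and corrects the planar one from $1.0153$ to $488/525$.

## 1 Introduction

When a uniform force drives a dilute gas along a channel, the Navier–Stokes (NS) equations put the highest temperature at the centre. The Bhatnagar–Gross–Krook (BGK) model instead gives a local minimum there [1], which is also seen in Monte Carlo simulations of hard spheres [2]. The BGK analysis has been supported by an expansion in the Knudsen number [3], extended to pipes [4], and carried to high orders in the force [5].

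For the Boltzmann equation itself, exact second-order profiles have been derived for Maxwell molecules [6, 7]. Santos and Tij [8] review these results and point out that the recursive moment method behind them is unavailable for hard spheres. That case has been treated with Grad closures [9, 10], which give the rather different planar values $C_T=0.56$ and $C_T\simeq0.99$. The regularized 13-moment (R13) equations also produce the minimum [11], and their channel solutions have been extended to inverse-power-law gases [12]. These closures carry no error bound. To our knowledge, neither an exact expression for $C_T$ nor a proof of its sign has been given for hard spheres.

This paper supplies both. The problem is defined in Sect. 2 and its NS solution is recalled in Sect. 3. Section 4 derives the temperature profile for a general interaction. Section 5 proves the bounds for hard spheres, and Sect. 6 discusses the scope of the results.

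## 2 Statement of the Problem

Particles of mass $m$ collide elastically and are subject to the acceleration $-g\hat{\mathbf z}$. The stationary distribution depends on position only through $\mathbf r=(x,y)$. In terms of $\mathbf V=\mathbf v-u_z(\mathbf r)\hat{\mathbf z}$, it obeys

$$\mathbf V\cdot\nabla f-(g+\mathbf V\cdot\nabla u_z)\frac{\partial f}{\partial V_z}=J[f,f].\tag{1}$$

The subscript 0 on a hydrodynamic quantity denotes its value at $\mathbf r=0$. Except in (2), (3) and (12), we set $m=n_0=T_0=1$. The Boltzmann constant is always 1.

As in [6–8], we seek the *bulk* solution: an expansion in $g$ about the Maxwellian $M$ whose coefficients are polynomials in $\mathbf r$. The geometry enters through

$$u_z=\frac{\rho_0g}{2\eta_0}\,\mathbf r\cdot\mathsf Q\mathbf r,\qquad \operatorname{Tr}\mathsf Q=1,\qquad s\equiv\operatorname{Tr}\mathsf Q^2\in[\tfrac12,1].\tag{2}$$

Here $\rho=mn$, $\eta$ is the shear viscosity, and $\mathsf Q$ is a symmetric positive semidefinite $2\times2$ matrix. The channel has $s=1$ and the circular pipe has $s=\frac12$. For intermediate values the lines of constant velocity are ellipses.

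Let $\langle\phi,\psi\rangle=\int d\mathbf V\,M\phi\psi$. Define the linear operator $L$ and the symmetric bilinear operator $\Gamma$ by

$$J[M(1+\phi),M(1+\phi)]=M[-L\phi+\Gamma(\phi,\phi)].$$

Let $R$ vanish on the collision invariants and equal $L^{-1}$ on their orthogonal complement.

We make the usual assumption of the Hilbert expansion: some function space containing the polynomials is stable under $R$, $\Gamma$, differentiation, and multiplication by $\mathbf V$. For Maxwell molecules the polynomials themselves form such a space. For hard spheres one takes the functions $\phi$ for which $M^{1/2}\phi$ is a Schwartz function [13].

## 3 Navier–Stokes Theory

Newton's law and momentum balance are satisfied by (2) to first order in $g$. Fourier's law, with conductivity $\kappa$, then gives to second order

$$\nabla^2T=-\frac{\rho_0^2g^2}{\eta_0\kappa_0}|\mathsf Q\mathbf r|^2.\tag{3}$$

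Thus $\nabla^2T$ vanishes at the centre. In the channel and the circular pipe, the NS temperature has a flat quartic maximum.

## 4 Kinetic Theory Description. General Interactions

### 4.1 Solution through Second Order

Put $t=V^2/2$, $e=t-\frac52$ and $\mathbf c=\mathsf Q\mathbf r$. Angular brackets around indices denote the symmetric traceless part. The Chapman–Enskog functions $a(t)$ and $b(t)$ are defined by

$$A_i=R(eV_i)=aV_i,\qquad R(V_{\langle i}V_{j\rangle})=bV_{\langle i}V_{j\rangle}.$$

For $i=x,y$ write $B_i=bV_iV_z$. Then $\kappa=\langle eV_y,A_y\rangle$ and $\eta=\langle V_yV_z,B_y\rangle$.

Insert $f=M[1+(g/\eta)\phi+(g/\eta)^2\Phi+\cdots]$ into (1). The first-order equation is solved by

$$\phi=D-\mathbf c\cdot\mathbf B,\qquad LD=Q_{ij}V_iB_j-\eta V_z,$$

with $D$ orthogonal to the invariants. The second-order equation is

$$\mathbf V\cdot\nabla\Phi+L\Phi=\Sigma\equiv-(\eta+\mathbf c\cdot\mathbf V)(V_z-\partial_{V_z})\phi+\Gamma(\phi,\phi).\tag{4}$$

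Let $\Phi_h=\varpi+\mathbf U\cdot\mathbf V+\tau e$ be the projection of $\Phi$ on the invariants, so that $T=1+(g/\eta)^2\tau$. For polynomial dependence on $\mathbf r$, the part of (4) orthogonal to the invariants is equivalent to the finite sum

$$\Phi=\Phi_h+\sum_{j\ge0}(-R\,\mathbf V\cdot\nabla)^jR\,(\Sigma-\mathbf V\cdot\nabla\Phi_h).$$

It remains to impose the conservation laws. Mass conservation gives $\nabla\cdot\mathbf U=0$. By isotropy, $\mathbf U$ enters the energy equation only through its divergence. The pressure term $\varpi$ does not enter it, because $R\mathbf V=0$. Since $\langle e,\Sigma\rangle=\eta c^2$, the energy equation is

$$(\kappa+\chi\nabla^2+\cdots)\nabla^2\tau=-\eta c^2+\partial_i\langle A_i,\Sigma\rangle-\partial_i\partial_j\langle R(V_jA_i),\Sigma\rangle,\tag{5}$$

where $\chi=\langle V_yA_y,R(V_yA_y)\rangle$ and the dots denote higher powers of $\nabla^2$.

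No further source terms occur, because $\Sigma$ is quadratic in $\mathbf r$. Its quadratic part is even in $\mathbf V$, so the last two terms of (5) are constants. The operator in parentheses is invertible on polynomials, and $\nabla^2c^2=2s$. Hence (5) is equivalent to

$$\kappa\nabla^2\tau=-\eta c^2+\Theta,\qquad \Theta=\frac{2s\eta\chi}{\kappa}+\partial_i\langle A_i,\Sigma\rangle-\partial_i\partial_j\langle R(V_jA_i),\Sigma\rangle.\tag{6}$$

Once a polynomial solution $\tau$ is chosen, the momentum equation sets $\nabla\varpi-(\eta+\cdots)\nabla^2\mathbf U$ equal to a known polynomial. Parity allows $U_z=0$. Taking the curl gives a biharmonic equation for the stream function, which has polynomial solutions, and $\varpi$ follows by integration.

A bulk solution therefore exists through second order, and every polynomial solution of (4) satisfies (6).

### 4.2 Temperature Profile

The operators $L$ and $R$ preserve the functions $u(t)H_\ell(\mathbf V)$, where $H_\ell$ is a homogeneous harmonic polynomial of degree $\ell$. On the radial factors define

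$$(u,v)_\ell=\frac{\int_0^\infty dt\,t^{\ell+1/2}e^{-t}uv}{\int_0^\infty dt\,t^{\ell+1/2}e^{-t}},\qquad [u,v]_\ell=(u,Rv)_\ell .$$

The Sonine polynomials $S_n=L_n^{(\ell+1/2)}(t)$ are orthogonal, with $(S_n,S_n)_\ell=h_{n\ell}=(\ell+\frac32)_n/n!$.

By isotropy there are radial functions $\gamma_0,\gamma_2$ such that, up to an $\ell=4$ term,

$$\Gamma(\mathbf c\cdot\mathbf B,\mathbf c\cdot\mathbf B)=c^2\gamma_0+\gamma_2V_{\langle i}V_{j\rangle}(c_ic_j+c^2\delta_{iz}\delta_{jz}).$$

With primes denoting $d/dt$, set

$$\begin{aligned}
u_0&=\tfrac23ta,& z_0&=\tfrac23tb-\tfrac4{15}t^2(b-b')-\gamma_0,\\
u_1&=\tfrac25ta',& z_1&=\tfrac25tb,\\
u_2&=a,& z_2&=2(1+\tfrac s3)b-2(1-\tfrac s3)\left[\tfrac27t(b-b')+\gamma_2\right],\\
u_3&=a',& z_3&=b.
\end{aligned}\tag{7}$$

We evaluate the three terms of $\Theta$ in turn. First, $V_jA_i=u_0\delta_{ij}+u_2V_{\langle i}V_{j\rangle}$, so

$$\chi=[u_0,u_0]_0+\tfrac43[u_2,u_2]_2 .$$

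Next, $H=(\mathbf V\cdot\mathsf Q\mathbf V-V^2/5)V_z$ is harmonic, with $\langle H,H\rangle=2s-\frac25$. We have $D=d_1V_z+d_3H$, where $d_\ell=Rz_\ell$. An integration by parts in $V_z$ gives

$$\partial_i\langle A_i,\Sigma\rangle=\eta(a',b)_2-[u_1,z_1]_1-(2s-\tfrac25)[u_3,z_3]_3-\Theta_\Gamma,\tag{8}$$

$$\Theta_\Gamma=2Q_{ij}\langle A_i,\Gamma(B_j,D)\rangle.\tag{9}$$

Finally, the part of $\Sigma$ quadratic in $\mathbf c$ is

$$(\mathbf c\cdot\mathbf V)^2[(b-b')V_z^2-b]+\Gamma(\mathbf c\cdot\mathbf B,\mathbf c\cdot\mathbf B).$$

Its $\ell=0$ component is $-c^2z_0$, and its $\ell=2$ component is

$$V_{\langle i}V_{j\rangle}\left\{\left[\tfrac27t(b-b')+\gamma_2\right](c_ic_j+c^2\delta_{iz}\delta_{jz})-b\,c_ic_j\right\}.$$

For any tensor $\mathsf Y$ one has $\langle uV_{\langle i}V_{j\rangle},vV_{\langle k}V_{l\rangle}\rangle Y_{kl}=2(u,v)_2Y_{\langle ij\rangle}$. Applying $\partial_i\partial_j$ to the traceless parts of $c_ic_j$ and $c^2\delta_{iz}\delta_{jz}$ gives $1+s/3$ and $-2s/3$, respectively. Therefore

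$$-\partial_i\partial_j\langle R(V_jA_i),\Sigma\rangle=2s[u_0,z_0]_0+[u_2,z_2]_2.\tag{10}$$

Put $\zeta_0=\eta/\kappa$, $\zeta_2=8s\eta/3\kappa$ and $\Theta_\ell=\zeta_\ell[u_\ell,u_\ell]_\ell+[u_\ell,z_\ell]_\ell$ for $\ell=0,2$. Collecting terms,

$$\boxed{\Theta=2s\Theta_0+\Theta_2+\eta(a',b)_2-[u_1,z_1]_1-(2s-\tfrac25)[u_3,z_3]_3-\Theta_\Gamma.}\tag{11}$$

In physical units, the exact second-order replacement for (3) is

$$\frac{\nabla^2T}{T_0}=-\frac{\rho_0^2g^2}{\eta_0\kappa_0T_0}|\mathsf Q\mathbf r|^2+C(s)\left(\frac{mg}{T_0}\right)^2,\tag{12}$$

where $C(s)=\Theta/\kappa\eta^2$ is evaluated in reduced units. It is unchanged if $J$ is multiplied by a constant.

For the symmetric planar and cylindrical profiles, $C_T$ is the coefficient of $(mgy/T_0)^2$ or $(mgr/T_0)^2$ in $T/T_0$ [8]. Thus

$$C_T^{\rm planar}=\tfrac12C(1),\qquad C_T^{\rm cyl}=\tfrac14C(\tfrac12).$$

### 4.3 Maxwell Molecules and the BGK Model

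For Maxwell molecules normalize $\eta=1$. The eigenvalues of $L$ for $(n,\ell)=(1,1),(2,0),(0,2),(1,2),(0,3)$ are $\frac23,\frac23,1,\frac76,\frac32$. The fourth-degree collisional moments [14] give $\gamma_0=-\frac4{45}S_2$ and $\gamma_2=\frac1{21}S_1$. Also $\Theta_\Gamma=0$, because the collisional moment of the heat flux is linear.

We have $a=\frac32e$, $b=1$ and $\kappa=\frac{15}4$. Modulo invariants,

$$u_0=2S_2,\quad z_0=-\tfrac49S_2,\quad u_2=\tfrac32(1-S_1),\quad z_2=\tfrac43s+\tfrac{10}{21}(1-\tfrac s3)S_1.$$

Equation (11) becomes

$$\Theta=s+\left(\tfrac{319}{35}s-\tfrac{15}7\right)+\tfrac32-\tfrac9{10}-\left(2s-\tfrac25\right),\qquad C(s)=\frac{16(71s-10)}{525}.\tag{13}$$

In the pipe this gives $C_T=34/175$, exactly as in [7]. In the channel it gives $488/525\simeq0.9295$, whereas [6, 8] quote $1.0153$. Since (6) holds for every polynomial solution, the latter value must be amended, although we have not traced the origin of the discrepancy. The number $488/525$ was already known as the R13 prediction [11]; (13) shows that it is exact.

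For the BGK model, $R$ is the projection orthogonal to the invariants and $\Gamma$ does not contribute. Equation (11) gives $C=\frac2{25}(24s-5)$, which reproduces the known values $19/25$ and $7/50$ [1, 4].

## 5 Kinetic Theory Description. Hard Spheres

For hard spheres $a$ and $b$ are not polynomials, and (11) contains terms of both signs. We use Sonine approximations and bound all their errors. The decimal numbers below come from elementary arithmetic with the closed formulas displayed.

### 5.1 The Collision Operator

Let $\mathbb E$ be the average over two independent Maxwellian velocities $\mathbf V,\mathbf V_*$, and $\mathbb E_*$ the average over $\mathbf V_*$ alone. Put

$$\mathbf G=(\mathbf V+\mathbf V_*)/\sqrt2,\qquad \mathbf w=(\mathbf V-\mathbf V_*)/\sqrt2 .$$

Let $\Pi$ subtract the average over directions of $\mathbf w$. For a symmetric two-particle function $F$, define $\Gamma[F]=-\mathbb E_*[kw\,\Pi F]$. We choose the normalization $k^2=25\pi/128$. Then

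$$L\phi=-\Gamma[\phi+\phi_*],\qquad\Gamma(\phi,\psi)=\tfrac12\Gamma[\phi\psi_*+\phi_*\psi].$$

Symmetry and the Cauchy–Schwarz inequality give

$$\langle\psi,\Gamma[F]\rangle=-\tfrac12\mathbb E[kwF\,\Pi(\psi+\psi_*)],\qquad\langle\Gamma[F],R\Gamma[F]\rangle\le\tfrac12\mathbb E[kwF^2].\tag{14}$$

In this normalization, Mott-Smith's formula for the matrix elements [15] reads

$$(S_r,LS_{r'})_\ell=\frac{5\,\ell!}{2^{r+r'+\ell+1}(\frac32)_\ell}\sum_{n=0}^{\min(r,r')}\sum_{m=0}^{\ell}\frac{4^n(-\frac12)_{r+r'+\ell-2n-m}\,K_{mn}}{(r-n)!\,(r'-n)!\,(\ell-m)!},\tag{15}$$

where $K_{00}=0$ and otherwise

$$K_{mn}=\frac{2^{m-1}(m+n+1)!}{m!\,n!}-\frac{(m+2n+1)!}{m!\,(2n+1)!}.$$

Replacing $kw$ by 1 gives a Maxwell operator $L_1$. It is diagonal in the Sonine basis, with nonzero eigenvalues

$$\lambda_{n0}=\frac{n-1}{n+1},\quad\lambda_{n1}=\frac n{n+2},\quad\lambda_{n2}=1-\frac{2n+3}{(n+2)(n+3)},\quad\lambda_{n3}=1-\frac{2n+3}{(n+3)(n+4)}.$$

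The operator $N=\mathbf V\cdot\partial_{\mathbf V}-\partial_{\mathbf V}^2$ is also diagonal, with eigenvalues $2n+\ell$.

### 5.2 Coercivity Estimates

Put $L_0=\frac58L_1$. We show that, for polynomial $\phi$,

$$\langle\phi,L\phi\rangle\ge\langle\phi,L_0\phi\rangle,\qquad\langle(N+8)^2\phi,L\phi\rangle\ge\tfrac{71}{72}\langle(N+8)^2\phi,L_0\phi\rangle.\tag{16}$$

The idea of obtaining explicit constants by comparison with Maxwell molecules is that of Baranger and Mouhot [16]; see also [17] for Fock-space estimates of $L$. The second inequality is what controls the derivatives and powers of $t$ in (7).

A collision with unit normal $\mathbf n$ exchanges $\sigma=\mathbf V\cdot\mathbf n$ and $\sigma_*$, at rate $\sqrt2k|\sigma-\sigma_*|$. Let $\phi^\perp$ be $\phi$ minus its Gaussian average over the velocity components perpendicular to $\mathbf n$. That average cancels in a collision, and the remaining changes of the two particles are uncorrelated. Hence $\langle\phi,L\phi\rangle$ is the uniform average over $\mathbf n$ of $\langle\phi^\perp,\Lambda\phi^\perp\rangle$. Here

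$$\Lambda h(\sigma)=\sqrt2k\,\mathbb E_*\big[|\sigma-\sigma_*|(h-h_*)\big]$$

is the operator of the one-dimensional Rayleigh gas with equal masses.

Its collision frequency $\nu=\sqrt2k\,\mathbb E_*|\sigma-\sigma_*|$ satisfies

$$\nu\ge\nu(0)=\frac5{4\sqrt2},\qquad\sigma\nu'\ge0,\qquad\nu=\sigma\nu'+\nu'',$$

where primes in this subsection denote $d/d\sigma$. If $h$ has zero mean, then $\mathbb E[|\sigma-\sigma_*|hh_*]\le0$. Therefore $\langle h,\Lambda h\rangle\ge\nu(0)\operatorname{Var}h$.

Let $N_\sigma$ be the one-dimensional version of $N$. Integrations by parts, together with $(\Lambda h)''=\nu h''+2\nu'h'$, give

$$\begin{aligned}
\langle N_\sigma h,\Lambda h\rangle&=\mathbb E[\nu h'^2]+\tfrac{\sqrt2k}4\mathbb E\big[\operatorname{sgn}(\sigma-\sigma_*)(\partial_\sigma-\partial_{\sigma_*})(h-h_*)^2\big]\\
&=\mathbb E[\nu h'^2]+\tfrac12\langle h,\Lambda h\rangle,\\
\langle N_\sigma(N_\sigma-1)h,\Lambda h\rangle&=\langle h'',(\Lambda h)''\rangle=\mathbb E[\nu h''^2+(\sigma\nu'-\nu'')h'^2].
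\end{aligned}$$

If $h_j$ are the orthonormal Hermite coefficients of $h$ and $m>0$, it follows that

$$\begin{aligned}
\langle(N_\sigma+m)^2h,\Lambda h\rangle&=\mathbb E[\nu h''^2+2(\sigma\nu'+m\nu)h'^2]+(m^2+m+\tfrac12)\langle h,\Lambda h\rangle\\
&\ge\nu(0)\sum_{j\ge1}[(j+m)^2-(j-m)]h_j^2\\
&\ge\nu(0)\Big(1-\frac1{8m}\Big)\sum_{j\ge1}(j+m)^2h_j^2 .
\end{aligned}$$

Apply this to each perpendicular Hermite component of $\phi^\perp$, taking $m$ equal to 8 plus its perpendicular degree. Then $m\ge9$. This proves (16) with $L_0$ replaced by $\nu(0)L_u$, where $L_u$ is the Maxwell operator with unit rate and uniformly distributed $\mathbf n$.

Let $\theta\in(0,\pi/2)$ be the angle between $\pm\mathbf n$ and $\mathbf w$. Relative to isotropic scattering, $L_u$ has angular density $1/(2\cos\theta)$. Exchanging the outgoing particles allows us to replace this density by $\frac14(\sec\theta+\csc\theta)\ge1/\sqrt2$. Thus $\nu(0)L_u\ge L_0$. Both operators commute with $N$, and (16) follows.

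We shall use two consequences of (16):

$$[u,u]\le\|u\|_*^2\equiv\sum_n\frac{(u,S_n)_\ell^2}{\frac58\lambda_{n\ell}h_{n\ell}},\qquad\|L_0^{1/2}(N+8)Ru\|\le\tfrac{72}{71}\|(N+8)u\|_* .\tag{17}$$

The sum omits the invariants. For the second bound, apply (16) to the Galerkin approximations of $Ru$ and pass to the limit. This is legitimate because $N$ commutes with Sonine truncation.

### 5.3 The Chapman–Enskog Functions

Write $a=-\sum_{n\ge1}\alpha_nS_n$ in the sector $\ell=1$, and $b=\sum_{n\ge0}\beta_nS_n$ in the sector $\ell=2$. Then $\kappa=\frac52\alpha_1$ and $\eta=\beta_0$.

Let $\tilde a,\tilde b$ be the five-term Galerkin solutions obtained from (15). To five decimals,

$$\begin{aligned}
(\tilde\alpha_1,\dots,\tilde\alpha_5)&=(1.53780,\ 0.14667,\ 0.03328,\ 0.01022,\ 0.00334),\\
(\tilde\beta_0,\dots,\tilde\beta_4)&=(1.01603,\ 0.06272,\ 0.01046,\ 0.00257,\ 0.00071).
\end{aligned}$$

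The first nonzero residuals are

$$\begin{aligned}
|(S_r,L\tilde a)_1|&=0.04050,\ 0.00979,\ 0.00365&&(r=6,7,8),\\
|(S_r,L\tilde b)_2|&=0.01806,\ 0.00446,\ 0.00170&&(r=5,6,7).
\end{aligned}$$

From the last listed index onward, every contributing term of (15) has $r-n\ge3$ and $r'-n+\ell-m\le4$. Increasing $r$ by one therefore multiplies it by at most $13/16$. Successive terms in the weighted sums (17) then have ratio below $0.78$.

With $\delta a=a-\tilde a$ and $\delta b=b-\tilde b$, we obtain

$$\|L_0^{1/2}(N+8)\delta a\|<0.345,\qquad\|L_0^{1/2}(N+8)\delta b\|<0.093,\tag{18}$$

$$\tfrac52\delta\alpha_1=(\delta a,L\delta a)_1<2.6\times10^{-4},\qquad\delta\beta_0=(\delta b,L\delta b)_2<2.1\times10^{-5}.$$

In particular, $\zeta_0>0.2642$ and $\kappa\eta^2<3.97$.

For $m\le2$ the numbers $K_{mn}$ are nonnegative:

$$K_{0n}=\tfrac12(n-1)\ \ (n\ge1),\qquad K_{1n}=n(n+1),\qquad K_{2n}=(n+1)(n^2+3n+3).$$

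For $\ell=1,2$, every truncation of (15) is thus positive definite with nonpositive off-diagonal entries. Its inverse therefore has nonnegative entries. Passing to the limit shows that all $\alpha_n,\beta_n,\delta\alpha_n,\delta\beta_n$ are nonnegative.

The first row of the equations reads $\delta\alpha_1=\frac14\delta\alpha_2+\frac1{32}\delta\alpha_3+\cdots$, and likewise for $\delta\beta_0$. Hence

$$\delta\alpha_2<4.2\times10^{-4},\quad\delta\alpha_3<3.4\times10^{-3},\quad\delta\beta_1<10^{-4},\quad\delta\beta_2<7\times10^{-4}.\tag{19}$$

Positivity also gives

$$\eta(a',b)_2=\eta\sum_nh_{n2}\alpha_{n+1}\beta_n\ge\eta^2\alpha_1>1.58.\tag{20}$$

### 5.4 The Functions $\gamma_0$ and $\gamma_2$

Projection on $\ell=0$ and $\ell=2$ gives $\gamma_0=\Gamma[bb_*Y_0]$ and $\gamma_2V_yV_z=\Gamma[bb_*Y_2]$. With $Z_{ij}=V_{\langle i}V_{j\rangle}$,

$$Y_0=\tfrac1{10}Z_{ij}Z_{*ij},\qquad Y_2=\tfrac3{14}(Z_{yj}Z_{*jz}+Z_{zj}Z_{*jy}).$$

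The prefactors are fixed by setting $\mathbf V_*=\mathbf V$. One finds $\mathbb EY_0^2=\frac15$ and $\mathbb EY_2^2=\frac3{14}$. Split

$$bb_*=\tilde\beta_0^2+\tilde\beta_0\tilde\beta_1(7-t-t_*)+F_{\rm rem},$$

and let $\tilde\gamma_\ell$ be the contribution of the first two terms.

Collisions conserve $\mathbf V\cdot\mathbf V_*$ and $t+t_*$, so $\Pi Y_0=-\frac2{15}\Pi(tt_*)$. Expressing $tt_*$ and $(t+t_*)tt_*$ through power sums gives

$$\tilde\gamma_0=-\tfrac2{15}\tilde\beta_0\,L(\tilde\beta_0S_2+2\tilde\beta_1S_3).\tag{21}$$

For $\ell=2$,

$$\Pi Y_2=\tfrac1{28}(w^2-5G^2)w_yw_z+\tfrac17\left(G_yw_{\langle z}w_{j\rangle}+G_zw_{\langle y}w_{j\rangle}\right)G_j .$$

Pairing with $\exp(\boldsymbol\xi\cdot\mathbf V-\xi^2/2)$ sends $S_nV_yV_z$ to $\xi_y\xi_zX^n/n!$, where $X=-\xi^2/2$. The Gaussian integrals over $\mathbf G$ and $\mathbf w$ factorize. They send $\Gamma[Y_2]$ to $\xi_y\xi_z\Psi(X)$, with

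$$\Psi=\left(\tfrac14+\tfrac X{84}\right){}_1F_1\!\left(-\tfrac12;\tfrac72;\tfrac X2\right)-\tfrac27\,{}_1F_1\!\left(-\tfrac32;\tfrac72;\tfrac X2\right).$$

The collision rate is homogeneous of degree one in the velocities. Replacing $b=1$ by $\sum_n\epsilon^nS_n$ therefore changes $\Psi$ into $(1-\epsilon)^{-1/2}e^{\epsilon X}\Psi((1-\epsilon)X)$. Differentiating at $\epsilon=0$, we get the Sonine coefficients of $\tilde\gamma_2$:

$$\sum_n\tilde\gamma_{2,n}\frac{X^n}{n!}=\tilde\beta_0^2\Psi+\tilde\beta_0\tilde\beta_1\Big(\tfrac12+X-X\frac d{dX}\Big)\Psi .\tag{22}$$

The first five are $-0.03801,\ 0.05302,\ 0.00134,\ -0.00154,\ -0.00017$.

For the remainder we use (14) with $w\le(w^2+25)/10$. By parity, $w^2$ may be replaced by $t+t_*$. Multiplication by $t$ is positive and tridiagonal, so it is bounded by twice its diagonal, namely $4n+7$. The resulting weight is at most $3.06(1+n/9)(1+n_*/9)$.

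Let $|\cdot|$ be the norm with weight $1+n/9$ in each variable. Then $|\tilde b|<1.025$, and $|\delta b|<0.0167$ by (18). The part of $F_{\rm rem}$ due to $\tilde b\tilde b_*$ has norm $0.0524$. Consequently $|F_{\rm rem}|<0.087$, and

$$[\gamma_\ell-\tilde\gamma_\ell,\gamma_\ell-\tilde\gamma_\ell]^{1/2}\le0.087\,(1.53\,\mathbb EY_\ell^2)^{1/2}<0.05,\qquad\ell=0,2.\tag{23}$$

### 5.5 The Bilinear Terms

The Laguerre recurrences give the Sonine coefficients of (7), modulo invariants and with $\alpha_0=0$:

$$\begin{aligned}
u_{0,n}&=\tfrac23[n\alpha_{n-1}-(n+\tfrac32)\alpha_n],&z_{0,n}&=\tfrac{4n}{15}[(n+\tfrac32)\beta_{n-1}-(n-1)\beta_{n-2}]-\gamma_{0,n},\\
u_{1,n}&=\tfrac25[(n+\tfrac52)\alpha_{n+1}-n\alpha_n],&z_{1,n}&=\tfrac25[(n+\tfrac52)\beta_n-n\beta_{n-1}],\\
u_{2,n}&=\alpha_{n+1}-\alpha_n,&z_{2,n}&=\tfrac{4s}3\beta_n-2(1-\tfrac s3)\left[\tfrac{2n}7(\beta_n-\beta_{n-1})+\gamma_{2,n}\right],\\
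u_{3,n}&=\alpha_{n+1}-\alpha_{n+2},&z_{3,n}&=\beta_n-\beta_{n+1}.
\end{aligned}$$

Apart from the $\gamma$ terms, these maps are bidiagonal. Use orthonormal bases for the norms in (18) on the input and for $\|\cdot\|_*$ on the output. The norm of each map is then at most the sum of the suprema of its two diagonals.

For example, the diagonals for $u_1$ have absolute values

$$\frac8{25}\,\frac{n+2}{n+\frac92}\quad(n\ge1),\qquad\frac8{25(n+\frac92)}\sqrt{\frac{(n+1)(n+\frac32)(n+2)}{n-1}}\quad(n\ge2).$$

Both are at most $0.32$. The bounds for the other maps are listed in Table 1.

For each function $v$ in that table, let $\tilde v$ be its value with $\tilde a,\tilde b,\tilde\gamma_\ell$ inserted. Let $q$ be the Galerkin approximation to $R\tilde v$ on the two lowest non-invariant modes. By (17),

$$[\tilde v,\tilde v]\le(\tilde v,q)+\|\tilde v-Lq\|_*^2 .$$

The last series converges geometrically by (15) and (22), and its terms with $n>7$ total less than $10^{-4}$. To bound $[v,v]^{1/2}$, take the square root and add the errors from (18) and (23). For $z_2$, the error (23) is multiplied by $2(1-s/3)$.

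**Table 1.** Estimates of the functions (7). The last three columns are upper bounds.

| $v$ | lowest three $(\tilde v,S_n)$ | $(\tilde v,q)$ | $\Vert\tilde v-Lq\Vert_*^2$ | two diagonals | $[v,v]^{1/2}$ |
|---|---|---|---|---|---|
| $z_0$ | −0.630, −0.139, −0.062 | 0.355 | 0.032 | 0.414, 0.414 | 0.75 |
| $u_1$ | −1.024, −0.251, −0.115 | 0.686 | 0.040 | 0.320, 0.320 | 1.08 |
| $z_1$ | −0.797, −0.137, −0.045 | 0.405 | 0.013 | 0.358, 0.248 | 0.71 |
| $z_2$, $s=\frac12$ | 0.741, 1.426, 0.429 | 1.165 | 0.295 | 0.381, 0.381 | 1.37 |
| $z_2$, $s=1$ | 1.405, 1.316, 0.409 | 2.636 | 0.305 | 0.427, 0.305 | 1.86 |
| $u_3$ | 1.391, 0.510, 0.285 | 1.417 | 0.087 | 0.271, 0.271 | 1.42 |
| $z_3$ | 0.953, 0.235, 0.098 | 0.646 | 0.020 | 0.262, 0.127 | 0.86 |

The Cauchy–Schwarz inequality now gives

$$[u_1,z_1]_1<0.77,\qquad[u_3,z_3]_3<1.222.\tag{24}$$

For $\ell=0,2$, completing the square shows that every trial function $p$ satisfies

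$$\Theta_\ell\ge\big\{(2\zeta_\ell u_\ell+z_\ell,p)_\ell-\zeta_\ell(p,Lp)_\ell\big\}-\frac{[z_\ell,z_\ell]_\ell}{4\zeta_\ell}.\tag{25}$$

We use the polynomials $p$ of Table 2 and evaluate the braces with $\tilde u_\ell,\tilde z_\ell$ and $\zeta_0=0.2642$. The bound increases with $\zeta_0$.

Apart from $\gamma_\ell$, only $\alpha_1,\alpha_2,\alpha_3$ and $\beta_0,\beta_1,\beta_2$ enter the braces. By (19), their errors lower the result by less than $0.005$. The error from (23) is at most $0.05\,(p,Lp)^{1/2}$, again multiplied by $2(1-s/3)$ when $\ell=2$.

**Table 2.** Evaluation of (25).

| | $p$ | $(p,Lp)$ | braces | error from (23) | last term | lower bound |
|---|---|---|---|---|---|---|
| $\Theta_0$ | $1.68S_2+0.28S_3$ | 3.424 | 0.904 | 0.093 | 0.533 | 0.27 |
| $\Theta_2$, $s=\frac12$ | $2.46-0.52S_1$ | 7.846 | 2.765 | 0.234 | 1.333 | 1.19 |
| $\Theta_2$, $s=1$ | $2.34-0.78S_1$ | 8.987 | 6.352 | 0.200 | 1.228 | 4.91 |

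### 5.6 The Term $\Theta_\Gamma$

By (9) and (14), $\Theta_\Gamma=-Q_{il}\mathbb E[j_iB_lD_*]$, where $j_i=kw\,\Pi(A_i+A_{i*})$. Since $\mathbf j$ transforms as a vector, only the vector component of $B_lD_*$ contributes. The relevant couplings are

$$W^{(1)}_i=Z_{il}V_{*l},\qquad W^{(3)}_i=V_lV_mV_{*\langle l}V_{*m}V_{*i\rangle}.$$

Each of their components has mean square $\frac{10}3$ and $28$, respectively. Moreover,

$$Q_{il}\mathbb E[W^{(1)}_iV_lV_zV_{*z}]=1,\qquad Q_{il}\mathbb E[W^{(3)}_iV_lV_zH_*]=2(2s-\tfrac25).$$

It follows that

$$\Theta_\Gamma=-\mathbb E[j_yF],\qquad F=b\left[\tfrac3{10}d_{1*}W^{(1)}_y+\tfrac1{14}(2s-\tfrac25)d_{3*}W^{(3)}_y\right].\tag{26}$$

In particular $\Theta_\Gamma$, and hence $\Theta$, is affine in $s$.

The function $F$ is orthogonal to all polynomials of total degree at most three. We may therefore subtract from $j_y$ its Maxwell counterpart $j^M=3\Pi(eV_y+e_*V_{*y})$. Also, $F$ is orthogonal to its image under exchange of the particles, so symmetrizing it divides its norm by $\sqrt2$. Thus

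$$|\Theta_\Gamma|\le\frac{\|j_y-j^M\|\,\|b\|}{\sqrt2}\left[\tfrac3{10}\|d_1\|^2+\tfrac17(2s-\tfrac25)^2\|d_3\|^2\right]^{1/2}.\tag{27}$$

To evaluate the first norm, write

$$w^2=2N_w+3+\partial_{\mathbf w}^2+(\partial_{\mathbf w}^2)^\dagger,\qquad N_w=N+N_*-N_G,$$

where $N_w$ and $N_G$ are the analogues of $N$ for $\mathbf w$ and $\mathbf G$. These operators commute with $\Pi$, so for any $\psi$

$$\tfrac12\mathbb E\big[w^2(\Pi(\psi+\psi_*))^2\big]=\langle\psi,(2N+3)L_1\psi\rangle-\langle\partial_{V_i}\psi,L_1\partial_{V_i}\psi\rangle+\langle\partial_{\mathbf V}^2\psi,L_1\psi\rangle .$$

For $\psi=\tilde aV_y$ this equals

$$\sum_nh_{n1}\Big\{\big[(4n+5)\lambda_{n1}-\tfrac{4n}3\lambda_{n-1,2}-\tfrac{2n+3}3\lambda_{n0}\big]\tilde\alpha_n^2-(2n+5)\lambda_{n1}\tilde\alpha_n\tilde\alpha_{n+1}\Big\}<12.8113 .$$

Hence $\|\tilde j_y\|^2<15.722$. The first Galerkin equation gives $\mathbb E[\tilde j_yj^M]=\|j^M\|^2=15$, so $\|\tilde j_y-j^M\|<0.85$.

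The operator inequality $w^2\le4N_w+6$ and (18) give

$$\|j_y-\tilde j_y\|^2\le2k^2\cdot\tfrac85\cdot\tfrac2{13}\cdot0.345^2<0.19^2 .$$

Therefore $\|j_y-j^M\|<1.04$. We also have $\|b\|<1.04$ and, by (16),

$$\|d_1\|^2\le\tfrac{24}5[z_1,z_1]_1,\qquad\|d_3\|^2\le\tfrac{32}{15}[z_3,z_3]_3 .$$

With Table 1, inequality (27) becomes

$$|\Theta_\Gamma|<0.69\quad(s=\tfrac12),\qquad|\Theta_\Gamma|<0.88\quad(s=1).\tag{28}$$

### 5.7 The Temperature Minimum

Inserting (20), (24), (28) and Table 2 into (11), we obtain

$$\begin{aligned}
\Theta(\tfrac12)&>0.27+1.19+1.58-0.77-0.74-0.69=0.84,\\
\Theta(1)&>0.54+4.91+1.58-0.77-1.96-0.88=3.42 .
\end{aligned}$$

Since $\kappa\eta^2<3.97$ and $\Theta$ is affine in $s$, this proves that for hard spheres

$$\boxed{C(s)>1.3\,s-0.44>0\quad(\tfrac12\le s\le1),\qquad C_T^{\rm planar}>0.43,\qquad C_T^{\rm cyl}>0.05.}\tag{29}$$

The second-order temperature profile thus has a strict local minimum at the centre of the channel and on the axis of the circular pipe. In every elliptic geometry its Laplacian is positive on the axis, which therefore cannot be a local maximum.

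The bounds (29) are conservative. For an estimate of the actual values, we use $\tilde a,\tilde b,\tilde\gamma_\ell$ in (11) and evaluate $R$ with three Sonine modes per sector. We also drop $\Theta_\Gamma$, which vanishes for Maxwell molecules. This gives

$$\begin{aligned}
\Theta(1)&\approx1.13+5.54+1.62-0.53-1.55=6.21,\\
\Theta(\tfrac12)&\approx0.57+1.91+1.62-0.53-0.58=2.99 .
\end{aligned}$$

These two values are approximations and play no part in the proof. Table 3 compares the resulting coefficients with earlier ones.

**Table 3.** The coefficient $C_T$.

| description | planar | cylindrical |
|---|---|---|
| NS | 0 | 0 |
| BGK [1, 4] | 0.76 | 0.14 |
| 13 moments [9] | 0.56 | – |
| 19 moments, hard spheres [10] | 0.992 | – |
| Boltzmann, Maxwell molecules, as quoted in [8] | 1.0153 | 0.19429 |
| Boltzmann, Maxwell molecules, (13) | 488/525 | 34/175 |
| Boltzmann, hard spheres, proved | > 0.43 | > 0.05 |
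| Boltzmann, hard spheres, estimated | ≈ 0.78 | ≈ 0.19 |

Santos and Tij [8] remarked that the hard-sphere simulations of [2] agree with the BGK value rather than with the nineteen-moment one. The estimate $0.78$ suggests a reason: the Boltzmann coefficient for hard spheres itself lies close to the BGK value.

## 6 Conclusions

The second-order solution of the gravity-driven Poiseuille problem does not require the special moment structure of Maxwell molecules. Equations (11) and (12) give the temperature for a general elastic interaction, with the geometry entering $C$ through the single parameter $s$. They reproduce the BGK coefficients and the cylindrical Maxwell coefficient, and they correct the planar Maxwell coefficient. For hard spheres, the inequalities (16) control the Sonine truncation errors well enough to prove that the central temperature minimum exists.

Like the earlier exact results [6–8], these statements concern the coefficients of the bulk expansion in $g$. We have not addressed the convergence of that expansion, its matching to the wall layers, or inelastic collisions.
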